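\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title[Characteristic Subvarieties via the Highest Weight Vector]
{Characteristic Subvarieties over Bounded Symmetric Domains via the
Highest Weight Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

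\begin{document}

\begin{abstract}
Sheng and Zuo proved that the characteristic subvarieties of the
canonical variation of Hodge structures over an irreducible bounded
symmetric domain are the characteristic bundles of Mok. We give a
short proof without case distinctions. It uses the representations of
$sl_2$ and the normal form by which Mok's bundles are defined. An
argument with symmetric polynomials then shows that the identification
respects the scheme structures, and also gives the generating property
of Gross.
\end{abstract}

\maketitle

\section{Introduction}

A polarized variation of Hodge structures (PVHS) of weight $n$ over a
complex manifold $X$, with system of Hodge bundles $(E,\theta)$, is of
\emph{Calabi-Yau type} if $E^{n,0}$ is a line bundle and $\theta$
identifies $T_X$ with $\Hom(E^{n,0},E^{n-1,1})$. Every irreducible
bounded symmetric domain carries a canonical PVHS of this kind,
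constructed by B. Gross \cite{G} for tube domains and by M. Sheng and
K. Zuo \cite{SZ} in general. To test whether a family of Calabi-Yau
manifolds can realize it, Sheng and Zuo introduced the
\emph{characteristic subvarieties}. Their main theorem
(\cite{SZ}, Theorem 3.3) computes these for the canonical PVHS: they
are the characteristic bundles of N. Mok \cite{M}. See \cite{GSSZ} for
an application.

We know of two earlier routes to this theorem. The proof in \cite{SZ}
decomposes the whole PVHS over a maximal polydisc. This requires a
bound on all weights of the underlying representation, which is
checked type by type, with tables of $27$ and $56$ weights for $E_6$
and $E_7$. The other route goes through projective geometry.
C. Robles \cite{R} observed that the iterated Higgs fields are the
fundamental forms of the minimally embedded compact dual.
J. M. Landsberg and L. Manivel \cite{LM} had shown, by analyzing the
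defining relations of a highest weight module in the enveloping
algebra, that the higher fundamental forms are the prolongations of
the second. As a consequence their base loci are secant varieties (see
also \cite{L}, \S4.9), and these are the varieties of tangent vectors
of bounded rank (cf. \cite{HK}, Proposition 6.3).

From \cite{SZ} we keep the reduction to the origin and the idea of
testing the Higgs field on tangent vectors in normal form. The
simplification is that the characteristic subvarieties involve only
the highest weight vector. No other weight has to be examined, and no
decomposition or prolongation is needed. What is left is to show that
$n$ positive integers are equal to one. In geometric terms this is the
familiar fact that the factors of a maximal polysphere are lines in
the minimal embedding. We do not quote it, since the existence of the
normal form already forces it.

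Section 2 fixes the notation. Section 3 proves the theorem as an
equality of subsets of $\PP(T_X)$, which is the sense in which it is
proved in \cite{SZ}; all the work is in Proposition \ref{order}.
Section 4 is not needed for this. It shows that the characteristic
subvarieties are reduced, so that the equality is also
scheme-theoretic, and it derives the generating property
(\cite{SZ}, Theorem 4.1) from the same lemma. Our contribution lies in
the proofs; the statements are known.

\section{The Canonical PVHS over a Bounded Symmetric Domain}

Let $D=G/K$ be an irreducible bounded symmetric domain of rank $n$,
with origin $0$. We take for $G$ a real form of a simply connected
simple complex group $G^{\C}$. Let $\fg$ and $\fk$ be the complexified
Lie algebras of $G$ and $K$, and fix a maximal torus of $K$. One has
the usual decomposition
$$
\fg=\fp^-\oplus\fk\oplus\fp^+
$$
with $\fp^{\pm}$ abelian. Exactly one simple root $\alpha_0$, the
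special node, is noncompact, and $\fp^{\pm}$ is the sum of the root
spaces $\fg_\alpha$ for which $\alpha_0$ has coefficient $\pm1$ in
$\alpha$. We order the roots so that the holomorphic tangent space at
the origin is
$$
T=(T_D)_0=\fp^-.
$$

Let $\omega$ be the fundamental weight attached to $\alpha_0$, let $W$
be the irreducible representation with highest weight $\omega$, and
let $w$ be a highest weight vector. Then $\fp^+w=0$. The group
$K^{\C}$ preserves the line $\C w$, because $\omega$ vanishes on the
compact simple coroots.

The \emph{canonical PVHS} $\W$ is the homogeneous PVHS attached to $W$
(\cite{Z}, \S4; \cite{SZ}, \S2). Its system of Hodge bundles is the
following. Let $W_j$ be the sum of the weight spaces of those weights
$\beta$ for which $\alpha_0$ has coefficient $j$ in $\omega-\beta$. In
particular $W_0=\C w$. Then $(E^{n-j,j})_0=W_j$, and the Higgs field
along $v\in T$ is the action of $v$ on $W$.

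The pair $(E,\theta)$ is the restriction of a $G^{\C}$-equivariant
Higgs bundle on the compact dual $\check D$. Thus a local holomorphic
section of $G^{\C}\to\check D$ trivializes $T_D$ and $E$ in such a way
that $\theta$ becomes constant. The center of $G$ acts trivially on
$T_D$ and on $\Hom(E,E)$. So all constructions below descend to
$X=\Gamma\backslash D$, for any torsion free discrete subgroup
$\Gamma$ of $G$ or of its adjoint group.

\section{The Characteristic Subvarieties and the Main Result}

Let $I_k$ and $J_k$ be the kernel and the image of the iterated Higgs
field
$$
\theta^k:S^k(T_X)\to\Hom(E^{n,0},E^{n-k,k}).
$$
Then $J_k^*\subset S^k\Omega_X$. We write $\PP(T_X)$ for the bundle of
tangent lines.

\begin{definition}[\cite{SZ}, Definition 3.1]
The $k$-th \emph{characteristic subvariety} $C_k\subset\PP(T_X)$ is
defined by the homogeneous ideal that $J_{k+1}^*$ generates in
$\bigoplus_iS^i\Omega_X$.
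\end{definition}

Let $F_k\subset\C[T]$ be the space of the polynomials
$v\mapsto\lambda(v^kw)$, $\lambda\in W^*$.

\begin{lemma}\label{fiber}
The fiber of $J_k^*$ at the origin is $F_k$. In particular, a point
$[v]\in\PP(T)$ lies in $(C_k)_0$ if and only if $v^{k+1}w=0$.
\end{lemma}

\begin{proof}
At the origin $\theta^k$ is the map $S^kT\to W$, $\xi\mapsto\xi w$.
The image of its transpose consists of the linear forms
$\xi\mapsto\lambda(\xi w)$. A linear form $\varphi$ on $S^kT$
corresponds to the polynomial $v\mapsto\varphi(v^k)$.
\end{proof}

\begin{theorem}[Sheng-Zuo]\label{main}
Let $D$ be an irreducible bounded symmetric domain of rank $n$, and
let $X=\Gamma\backslash D$. For $1\leq k\leq n-1$, the characteristic
subvariety $C_k$ of the canonical PVHS over $X$ is equal to the
characteristic bundle $\sS_k$.
\end{theorem}

We recall the definition of $\sS_k$ (\cite{M}, Chapter 6 and Appendix
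III). Choose strongly orthogonal positive noncompact roots
$\psi_1,\dots,\psi_n$ and nonzero vectors
$e_i\in\fg_{-\psi_i}\subset T$. Every nonzero $v\in T$ is
$K^{\C}$-conjugate to exactly one of the \emph{normal forms}
$$
e_1+\cdots+e_r,\qquad 1\leq r\leq n,
$$
and $r=r(v)$ is the \emph{rank} of $v$. We put $r(0)=0$. Over $D$, the
bundle $\sS_k$ is the $G$-invariant subset of $\PP(T_D)$ with fiber
$$
(\sS_k)_0=\{[v]\in\PP(T)\mid r(v)\leq k\}.
$$
Over $X$ it is the quotient of this set by $\Gamma$.

\begin{example}\label{typeA}
For $G=SU(p,q)$ one has $T=\Hom(\C^p,\C^q)$ and
$W=\bigwedge^p(\C^p\oplus\C^q)$, and $w$ spans $\bigwedge^p\C^p$. The
coordinates of $v^kw/k!$ in $W_k$ are, up to sign, the $k\times k$
minors of $v$. Here the theorem is the description of the rank of a
matrix by its minors.
\end{example}

\begin{proposition}\label{order}
For $v\in T$ and $k\geq0$, one has $v^kw\neq0$ if and only if
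$k\leq r(v)$.
\end{proposition}

\begin{proof}
Let $\nu(v)$ be the largest $k$ with $v^kw\neq0$. Since $K^{\C}$
preserves $\C w$, the function $\nu$ is $K^{\C}$-invariant. Its values
on $T\setminus\{0\}$ are therefore the numbers
$$
M_r=\nu(e_1+\cdots+e_r),\qquad 1\leq r\leq n,
$$
and we must show that $M_r=r$.

Recall that in a finite dimensional $sl_2$-module, a nonzero vector of
weight $m$ which is killed by the raising operator survives exactly
$m$ applications of the lowering operator (\cite{H}, \S7.2). Complete
$e_i$ to an $sl_2$-triple $(e_i^+,H_i,e_i)$, where
$e_i^+\in\fg_{\psi_i}$ and $H_i=[e_i^+,e_i]$ is the coroot of
$\psi_i$. The integer $m_i=\omega(H_i)$ is positive, as $\alpha_0$
occurs in $\psi_i$. By strong orthogonality these triples commute with
each other, so their sum over a nonempty set $A$ of indices is again
an $sl_2$-triple. Its raising operator lies in $\fp^+$ and kills $w$.
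Hence
\begin{equation}\label{additive}
\nu\Big(\sum_{i\in A}e_i\Big)=\sum_{i\in A}m_i.
\end{equation}
In particular $0<M_1<\cdots<M_n$.

For the triple of the root $\alpha_0$, the vector $w$ has weight $1$
by the definition of $\omega$. So $1$ is a value of $\nu$, and
$m_1=M_1=1$. For $r\geq2$, formula \eqref{additive} now shows that
$M_r-1=\nu(e_2+\cdots+e_r)$ is a value of $\nu$ as well. It can only
be $M_{r-1}$. Thus $M_r=r$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fiber} and Proposition \ref{order},
$$
[v]\in(C_k)_0\iff v^{k+1}w=0\iff r(v)\leq k\iff[v]\in(\sS_k)_0.
$$
Both $C_k$ and $\sS_k$ are $G$-invariant. So they agree over $D$, and
hence over $X$.
\end{proof}

\begin{remark}
We have not used that $\W$ is of Calabi-Yau type of weight $n$; this
also follows from Proposition \ref{order}. Indeed $W_k=(S^kT)w$ is
spanned by the vectors $v^kw$, so it is nonzero exactly for
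$0\leq k\leq n$. Moreover $vw\neq0$ for $v\neq0$, so $T\to W_1$ is an
isomorphism.
\end{remark}

\section{The Scheme Structure and the Generating Property of Gross}

\begin{theorem}\label{ideals}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item For $1\leq k\leq n-1$, the space $F_{k+1}$ generates the ideal
of all polynomials vanishing on $\{v\in T\mid r(v)\leq k\}$. Hence
$C_k$ is reduced, and $C_k=\sS_k$ as complex subspaces of $\PP(T_X)$.
\item For $k\geq2$, multiplication maps $I_2\otimes S^{k-2}(T_X)$ onto
$I_k$.
\end{enumerate}
\end{theorem}

The description of the ideal in (1) is classical for matrices. In
general it can be obtained from W. Schmid's decomposition of $\C[T]$
into irreducible $K$-modules \cite{S}; see \cite{U} for the theory of
$K$-invariant ideals. Part (2) is treated case by case in \cite{SZ},
\S4, and uniformly, in terms of fundamental forms, in \cite{LM},
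Theorem 3.1.

We use none of these results. The only further input is the polydisc
theorem, in the following classical form (\cite{Lo}, \S\S3 and 5; see
also \cite{Mo} and \cite{M}, Chapter 5). Give $W$ the Hermitian inner
product, linear in the first variable, which is invariant under the
compact form of $G^{\C}$ containing $K$ and has $\|w\|=1$. The torus
$\exp(\sum\C H_i)\subset K^{\C}$ rescales the $e_i$ independently, so
we may assume that $e_i^+$ is the adjoint of $e_i$. Put
$e(t)=\sum t_ie_i$ for $t\in\C^n$. Then
\begin{itemize}
\item[(a)] every vector of $T$ is $K$-conjugate to some $e(t)$;
\item[(b)] every permutation of the $e_i$, and every rescaling
$e_i\mapsto\zeta_ie_i$ with $|\zeta_i|=1$, is induced by an element of
$K$.
\end{itemize}
In Example \ref{typeA} this is the singular value decomposition.

Write $s_i=|t_i|^2$, and let $\sigma_j$ be the $j$-th elementary
symmetric polynomial in $s_1,\dots,s_n$. The next formula is a form of
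the well-known expansion of the generic norm of $D$ (cf. \cite{Lo},
\cite{FK}).

\begin{lemma}\label{norm}
For $1\leq j\leq n$ one has $\|e(t)^jw\|^2=(j!)^2\sigma_j$.
\end{lemma}

\begin{proof}
The proof of Proposition \ref{order} gave $m_i=1$ for all $i$. So
$H_iw=w$ and $e_i^2w=0$. With $w_A=(\prod_{i\in A}e_i)w$ we get
$$
e(t)^jw=j!\sum_{|A|=j}\Big(\prod_{i\in A}t_i\Big)w_A.
$$
The $w_A$ have distinct weights, so they are orthogonal. For
$i\notin A$ we have $e_i^+w_A=0$ and $H_iw_A=w_A$, whence
$\|e_iw_A\|^2=\langle e_i^+e_iw_A,w_A\rangle=\|w_A\|^2$. Thus all
$w_A$ have norm one.
\end{proof}

Let $V\subset\C[T]$ be a finite dimensional $K$-stable subspace. As in
the work of J. Faraut and A. Kor\'anyi \cite{FK}, we study $V$ through
its reproducing kernel. Choose a basis $f_1,\dots,f_N$ which is
orthonormal for a $K$-invariant inner product. The function
$\sum_a|f_a|^2$ is $K$-invariant. By (b), its value at $e(t)$ is a
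symmetric polynomial in $s_1,\dots,s_n$. So there is a unique
polynomial $P_V(y_1,\dots,y_n)$ with
\begin{equation}\label{PV}
\sum_a|f_a(e(t))|^2=P_V(\sigma_1,\dots,\sigma_n).
\end{equation}

\begin{lemma}\label{kernel}
The space $V$ is contained in the sum of the products
$F_1^{d_1}\cdots F_n^{d_n}$, taken over the monomials
$y_1^{d_1}\cdots y_n^{d_n}$ which occur in $P_V$.
\end{lemma}

\begin{proof}
Put $B_j(v,u)=\langle v^jw,u^jw\rangle/(j!)^2$. We claim that
$$
\sum_af_a(v)\overline{f_a(u)}=P_V\big(B_1(v,u),\dots,B_n(v,u)\big)
\qquad\text{for all }u,v\in T.
$$
For $u=v=e(t)$ this follows from \eqref{PV} and Lemma \ref{norm}. By
(a) and $K$-invariance it holds whenever $u=v$. Both sides are
polynomials in $v$ and $\bar u$, so it holds identically.

Now fix $u$ and regard both sides as polynomials in $v$. Since
$B_j(\cdot,u)\in F_j$, the right side lies in the stated sum. As $u$
varies the left sides span $V$, because the $f_a$ are linearly
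independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
(1) By Proposition \ref{order}, $F_{k+1}$ vanishes on the vectors of
rank at most $k$. Conversely, let $V$ be the space of all homogeneous
polynomials of a given degree which vanish on these vectors. Then
\eqref{PV} is zero whenever $t_{k+1}=\cdots=t_n=0$. The elementary
symmetric polynomials in $s_1,\dots,s_k$ are algebraically
independent, so
$$
P_V(y_1,\dots,y_k,0,\dots,0)=0.
$$
Thus every monomial of $P_V$ contains some $y_j$ with $j>k$. For such
$j$ the space $F_j$ lies in the ideal $(F_{k+1})$, since
$v^jw=v^{j-k-1}(v^{k+1}w)$. Lemma \ref{kernel} gives
$V\subset(F_{k+1})$, which proves the first assertion. By Lemma
\ref{fiber} the scheme $(C_k)_0$ is therefore reduced. In the
trivializations of Section 2, $C_k$ is the product of $(C_k)_0$ with
an open subset of $D$, so it is reduced too.

(2) By homogeneity it is enough to treat the fibers at the origin,
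which we again denote by $I_k$. Let $R=I_2\cdot S^{k-2}T\subset I_k$,
and let $V$ be its annihilator. Thus $V$ consists of the polynomials
$f(v)=\varphi(v^k)$ with $\varphi\in(S^kT)^*$ and $\varphi(R)=0$, and
it is $K$-stable. Since $e_i^2\in I_2$, each $f(e(t))$ has degree at
most one in each $t_i$. Hence \eqref{PV} is a symmetric polynomial in
the $s_i$ which is homogeneous of degree $k$ and has degree at most
one in each variable. It is a multiple of $\sigma_k$ if $k\leq n$, and
zero if $k>n$. In both cases Lemma \ref{kernel} gives $V\subset F_k$.
As $F_k$ annihilates $I_k$, we conclude that $I_k\subset R$.
\end{proof}

\end{document}
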